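\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\rul}{\mathcal R}
\newcommand{\lgr}{\mathcal H_k}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\G}{\mathbb G}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm d}
\DeclareMathOperator{\var}{Var}

\title{Flip processes beyond quadratically many steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flip process repeatedly samples $k$ vertices of an $n$-vertex graph and rewires the graph they induce according to a fixed rule. Its first $O(n^2)$ steps are described by a dynamical system on graphons, due to Garbe, Hladk\'y, \v Sileikis and Skerman. We study what happens afterwards.

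For every attractive (that is, order-preserving) rule with positive transition probabilities and every initial graph, we prove that within $O(n^2\log n)$ steps the process comes close to a linearly stable fixed point. Every such fixed point is a stochastic block model whose number of blocks is bounded in terms of the rule alone. The same method shows that the extremist flip process of every large order $k$ stabilizes within $(2+O(1/k))k^{-2}n^2\ln n$ steps. This is optimal up to the error term, and it refutes the prediction $\exp(n^C)$ of Ara\'ujo, Hladk\'y, Hng and \v Sileikis. For orders $3$ and $4$ the worst-case stabilization time is $\exp(\Theta(n\log n))$. We also answer their question on the stabilization time of removal flip processes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Flip processes}
Many random graph processes change a large graph through a long sequence of local edits. The flip processes of Garbe, Hladk\'y, \v Sileikis and Skerman~\cite{GHSS} are a common framework for them. Write $\lgr$ for the set of graphs on $[k]$. A \emph{rule of order $k$} is a stochastic matrix $\rul$ indexed by $\lgr$. One step of the process picks a uniformly random $k$-tuple of distinct vertices of the current $n$-vertex graph. It reads off the \emph{drawn graph} $F\in\lgr$ induced on this tuple and overwrites it by a graph $H$ chosen with probability $\rul_{F,H}$.

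The main result of~\cite{GHSS} attaches to each rule a flow on graphons, whose trajectories predict the first $Tn^2$ steps for any fixed $T$. Ara\'ujo, Hladk\'y, Hng and \v Sileikis~\cite{AHHS} analysed these trajectories for several natural rules, two of which play a role here. The \emph{extremist rule} follows the majority: the drawn graph becomes complete if it has more than $\frac12\binom k2$ edges, becomes edgeless if it has fewer, and is kept in case of a tie. For $F\in\lgr$, the \emph{$F$-removal rule} deletes the edges of $F$ if the drawn graph contains all of them, and does nothing otherwise.

\subsection{Flip processes, in the long run}
The flow does not say where a flip process ends up. Trajectories can be periodic~\cite{GHSS}, and a convergent trajectory may approach an unstable fixed point at which the finite process has no reason to stay. Sections~7.4 and~10.4 of~\cite{AHHS} raise this issue through the \emph{stabilization time} $\kappa(G)$, the number of steps after which the process started at $G$ never changes again. They ask for the slowest growing function $b$ such that
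\begin{equation}\label{eq:bound}
\min_{G}\Prob\big(\kappa(G)\le b(n)\big)\to1,
\end{equation}
where $G$ ranges over all $n$-vertex graphs. For extremist rules the prediction made there is $b(n)\approx\exp(n^C)$ with $C\in(0,2]$. For removal rules it is asked whether the coupon collector bound $O(n^k\log n)$ is optimal.

The closest earlier results concern other models. Hirsch~\cite{Hir} proved that typical orbits of strongly monotone flows approach equilibria, and Bena\"im~\cite{Ben} proved a counterpart for finite-dimensional stochastic approximation. Schoenebeck and Yu~\cite{S} obtained consensus in $O(N\log N)$ steps for majority-like dynamics on dense random graphs with $N$ vertices, by analysing the escape from an unstable state. For the Glauber dynamics of ferromagnetic exponential random graphs, Bhamidi, Bresler and Sly~\cite{BBS} proved mixing in $O(n^2\log n)$ steps at high temperature, and Bresler, Nagaraj and Nichani~\cite{BNN} proved metastable mixing near the dominant constant graphons. In our setting the flow is infinite-dimensional, it need not be a gradient flow, its unstable invariant sets are unknown, and the initial graph is arbitrary.

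\subsection{Our results}
Table~\ref{t:summary} lists the time scales that we obtain. We write $(k)_2=k(k-1)$. The abbreviation \emph{w.h.p.}\ means with probability tending to~$1$ as $n\to\infty$, uniformly over the initial graphs in question.

\begin{table}[ht]
\begin{tabular}{|l|l|c|}
\hline
rule & event & worst-case number of steps\\ \hline
positive attractive & approaching a stable block model & $O(n^2\log n)$\\ \hline
extremist, $k$ large & stabilization & $(2+O(1/k))\,n^2\ln n/(k)_2$\\ \hline
extremist, $k=3,4$ & stabilization & $\exp(\Theta(n\log n))$\\ \hline
removal & stabilization & order $n^v\log n$ or $n^v$\\ \hline
\end{tabular}
\medskip
\caption{Summary of the results}\label{t:summary}
\end{table}

\subsubsection{Attractive flip processes (Section~\ref{sec:attractive})}
A rule is \emph{attractive} if there is a random map $\rho:\lgr\to\lgr$ such that $\rho(F)$ has distribution $(\rul_{F,H})_H$ for each $F$, and $F\subseteq F'$ always implies $\rho(F)\subseteq\rho(F')$. The term is borrowed from interacting particle systems~\cite{Lig}. The ignorant, extremist and component completion rules of~\cite{AHHS} are attractive, and so are both of its examples of balanced stirring rules. A rule is \emph{positive} if all its entries are positive. Any attractive rule becomes positive, and stays attractive, if with an arbitrarily small probability we use a uniformly random replacement graph instead.

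A fixed point of the flow is \emph{linearly stable} if every solution of the linearized equation with bounded initial value stays bounded in $L^1$ (see Section~\ref{ssec:linear}).

\begin{thm}\label{thm:main}
Let $\rul$ be a positive attractive rule, and let $\cS$ be the set of its linearly stable fixed points.
\begin{enumerate}
\item\label{it:steps} There is $q\in\mathbb N$ such that every member of $\cS$ is a step graphon with at most $q$ steps.
\item\label{it:hit} For every $\eps>0$ there is $C$ such that, from every initial graph, w.h.p.\ the flip process comes within cut distance $\eps$ of $\cS$ during its first $Cn^2\ln n$ steps.
\end{enumerate}
\end{thm}

The number $q$ depends neither on $\eps$ nor on the initial graph. So every such process reaches an approximate stochastic block model of bounded complexity, however intricate the initial graph and its trajectory may be. Some noise is necessary, as the rule that does nothing shows. Part~\ref{it:hit} bounds a hitting time; we do not claim that the process then stays near $\cS$.

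\subsubsection{Extremist flip processes (Section~\ref{sec:extremist})}
Extremist rules are not positive, but the probabilistic part of our method applies to them and gives a nearly sharp constant.

\begin{thm}\label{thm:extremist}
There are absolute constants $k_0$ and $C$ such that the following holds for the extremist rule of order $k$.
\begin{enumerate}
\item\label{it:large} Let $k\ge k_0$. From every initial graph, w.h.p.\ the process reaches the edgeless or the complete graph within $(2+C/k)\,n^2\ln n/(k)_2$ steps. If $G$ has density in $[\frac13,\frac23]$, then w.h.p.\ $\kappa(G)\ge(2-o(1))\,n^2\ln n/(k)_2$.
\item\label{it:small} Let $k\in\{3,4\}$. For every $G$, w.h.p.\ $\kappa(G)\le n^{5n}$. There are $c>0$ and initial graphs $G$ for which w.h.p.\ $\kappa(G)\ge n^{cn}$.
\end{enumerate}
\end{thm}

For large $k$, the process therefore needs hardly more time than it takes to sample every pair of vertices once. For $k=3,4$ the predicted exponential behaviour does occur, and it is witnessed by very sparse graphs. Our proof does not cover the finitely many orders $5\le k<k_0$.

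\subsubsection{Removal flip processes (Section~\ref{sec:removal})}
Here the answer is elementary and complete. It depends on connectivity.

\begin{thm}\label{thm:removal}
Consider the $F$-removal rule with $e(F)\ge1$. Let $F^\circ$ be $F$ without its isolated vertices, and let $v$ be the order of $F^\circ$.
\begin{enumerate}
\item If $F^\circ$ is connected, then \eqref{eq:bound} holds for $b(n)=(v+1)n^v\ln n$ and fails for $b(n)=n^v\ln n/(2\cdot v!)$.
\item If $F^\circ$ is disconnected, then \eqref{eq:bound} holds if and only if $b(n)/n^v\to\infty$.
\end{enumerate}
\end{thm}

\subsubsection{The method (Section~\ref{sec:escape})}
We never approximate the process by a trajectory for longer than a bounded time. Instead, we couple polynomially many nested copies of the process, each with almost the correct distribution. Consecutive copies differ in very few edges. We show that the flow still predicts the growth of this difference with a small \emph{relative} error. While a copy stays where the flow expands, its gap to the next copy grows exponentially. There is room for only boundedly many gaps of quadratic size, so almost all copies must leave that region.

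\section{Definitions and basics}

Throughout, $k$ is the order of the rule and $m=\binom k2$.

\subsection{Graphons}
We follow~\cite{Lov}. Graphons are defined on $\Omega=[0,1]$, and $\int$ without a domain is the integral over $\Omega$ or $\Omega^2$. We write $d_\square$ for the cut norm distance, $\delta_\square$ for the cut distance, and $W_G$ for the graphon representation of a graph $G$. We use the counting lemma and the compactness of the space of graphons under $\delta_\square$.

The random graph $\G(k,W)$ is generated from independent uniform \emph{types} $\x=(x_1,\dots,x_k)$. Given the types, each pair $e=ij$ is an edge independently with probability $W(x_e)$, where $x_e=(x_i,x_j)$.

\subsection{Probability}
The next two results are needed only for Theorem~\ref{thm:extremist}\ref{it:large}. The first is Platonov's local limit theorem; see~\cite{Pit}.

\begin{thm}\label{thm:local}
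There is an absolute constant $C$ such that every sum $Y$ of independent Bernoulli variables, with mean $\mu$ and variance $\sigma^2>0$, satisfies
\[
\Big|\sigma\,\Prob(Y=j)-\tfrac1{\sqrt{2\pi}}e^{-(j-\mu)^2/(2\sigma^2)}\Big|\le C/\sigma\qquad\text{for all }j\in\mathbb Z.
\]
\end{thm}

Kwan and Sauermann~\cite{KS} proved the second for a random $k$-set in a large graph. It passes to graphons by the counting lemma.

\begin{thm}\label{thm:KS}
There is an absolute constant $C$ such that $\Prob\big(e(\G(k,W))=m/2\big)\le Ck^{-1/2}$ for all $k\ge2$ and all graphons $W$.
\end{thm}

\subsection{Positive kernels}
Let $L$ be an integral operator on $L^\infty(\Omega)$ whose kernel has values in $[a,b]$, where $a>0$. By Jentzsch's theorem, its spectral radius $r(L)\in[a,b]$ is an eigenvalue with positive right and left eigenfunctions $\phi$ and $\psi$. We normalize them by $\int\phi=\int\phi\psi=1$. The eigenvalue equations bound $\phi$ and $\psi$ above and below by positive constants depending only on $a$ and $b$.

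\begin{lem}\label{lem:bordered}
There is $\theta=\theta(a,b)>0$ such that the following holds if $|r(L)-1|\le\theta$. The linear map $(w,\lambda)\mapsto(w-Lw-\lambda,\int w)$ on $L^\infty(\Omega)\times\mathbb C$ has an inverse of norm at most $1/\theta$. Moreover, if it sends $(w,\lambda)$ to $(0,1)$, then $|r(L)-1|\le|\lambda|/\theta$.
\end{lem}
\begin{proof}
Write $r=r(L)$ and $Z=\{w:\int w\psi=0\}$. The Markov kernel $L(y,z)\phi(z)/(r\phi(y))$ has a density bounded below. By Doeblin's theorem, $L^j$ has norm at most $Cr^j(1-c)^j$ on $Z$, where $c,C>0$ depend only on $a,b$. Hence $I-L$ has a uniformly bounded inverse on $Z$ when $r$ is close to $1$.

Decompose $w=s\phi+w'$ with $w'\in Z$. The equation $w-Lw-\lambda=f$ is equivalent to
\[
\lambda\textstyle\int\psi=(1-r)s-\int f\psi
\]
together with an equation that determines $w'$ and gives $\|w'\|_\infty=O(|\lambda|+\|f\|_\infty)$. Thus $\int w=s(1+O(|1-r|))+O(\|f\|_\infty)$, and prescribing $\int w$ determines $s$. Both assertions follow.
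\end{proof}

\section{Flip processes as dynamical systems on graphons}

In this section and the next, $\rul$ is attractive. Conjugating $\rho$ by a uniformly random permutation of $[k]$ does not change the process, so we assume that the distribution of $\rho$ is invariant under such conjugations.

\subsection{Trajectories}
We work in continuous time. Each $k$-tuple of distinct vertices \emph{rings} according to a Poisson process, with the common rate chosen so that each pair of vertices is hit at total rate $1$. Each ring carries an independent copy of $\rho$, which is applied to the drawn graph. We write $G(t)$ for the graph at time $t$. For $t\ge1$, w.h.p.\ there are $(1+o(1))tn^2/(k)_2$ rings up to time $t$; this translates our bounds into numbers of steps. If $G\subseteq G'$ and both processes use the same rings, then $G(t)\subseteq G'(t)$ for all $t$.

On this time scale the trajectory $W_t=\Phi^tW$ is the solution of
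\begin{equation}\label{eq:flow}
\dot W_t=\Psi(W_t)-W_t,\qquad \Psi(W)(x_1,x_2)=\Prob\big(12\in\rho(\G(k,W))\mid x_1,x_2\big).
\end{equation}
The map $\Psi$ is $d_\square$-continuous by the counting lemma. We take the following from~\cite{GHSS}; it is also recalled in~\cite[Sections~1.2 and~3]{AHHS}.

\begin{thm}\label{thm:GHSS}
Fix $T,\eps>0$. The maps $\Phi^t$ with $t\le T$ send graphons to graphons, commute with relabellings of $\Omega$, and are uniformly Lipschitz with respect to $d_\square$. For every initial graph $G$, w.h.p.\ $d_\square(W_{G(t)},\Phi^tW_G)<\eps$ for all $t\le T$.
\end{thm}

\subsection{The linearized flow}\label{ssec:linear}
For $F\sim\G(k,W)$ and a pair $e\subseteq[k]$, let $\pi_e(\x)$ be the probability, given $\x$, that $12\in\rho(F+e)\setminus\rho(F-e)$. The derivative of $\Psi$ at $W$ is the positive operator
\begin{equation}\label{eq:A}
(A_Wh)(x_1,x_2)=\sum_e\E\big(\pi_e(\x)h(x_e)\mid x_1,x_2\big).
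\end{equation}
Given a trajectory, let $P_{s,t}$ be the solution operator of the linearized equation $\dot h=A_{W_t}h-h$. For $h\ge0$ we have
\begin{equation}\label{eq:decay}
P_{s,t}h\ge e^{-(t-s)}h .
\end{equation}
Set $g_T(W)=\int P_{0,T}1$. Since $P_{0,T}$ is positive, a fixed point $W$ is linearly stable if and only if $\sup_Tg_T(W)<\infty$.

\begin{defi}
A graphon $W$ is \emph{$(T,M)$-expanding} if, along the trajectory starting at $W$, we have $\int P_{0,T}h\ge M\int h$ for every bounded symmetric $h\ge0$.
\end{defi}

\subsection{Histories}\label{ssec:histories}
The \emph{history} of a pair $f$ over time $T$ is explored backwards from time $T$. At first only $f$ is active. Whenever we meet a ring whose tuple contains an active pair, all $m$ pairs of the tuple become active. Let $B_f$ be the final set of active pairs. The state of $f$ at time $T$ is determined by the rings we met and the initial states of the pairs in $B_f$. The size of $B_f$ is dominated by a branching process in which each individual is replaced by $m$ individuals at rate $1$. So each moment of $|B_f|$ is bounded uniformly in $n$.

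The \emph{ideal history} is this branching process on abstract vertices. When an active pair branches, its vertices are put in two uniformly random positions of a new $k$-tuple, the other positions receive new vertices, and a fresh copy of $\rho$ is sampled. The final active pairs are the \emph{leaves}. Give the vertices independent uniform types, and make each leaf $e$ an edge independently with probability $W(x_e)$. The sampled maps then determine the state of the root pair.

Conditioning on the first branching yields the integral form of~\eqref{eq:flow}. Hence $\Phi^TW(x,y)$ is the probability that the root is an edge, given that its types are $x$ and $y$. The same conditioning shows that $g_T(W)$ is the expected number of leaves that are pivotal for the root. For a fixed ideal history, this expectation is a linear combination of homomorphism densities of $W$, bounded by the number of leaves. Therefore $g_T$ is $\delta_\square$-continuous.

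\section{Escape from expanding graphons}\label{sec:escape}

The following theorem is the probabilistic ingredient of Theorems~\ref{thm:main} and~\ref{thm:extremist}\ref{it:large}.

\begin{thm}\label{thm:escape}
Let $\rul$ be attractive, and fix $T,\eps,c>0$ and $M\ge3$. Suppose that one step applied to $G$ replaces the drawn graph by a proper subgraph with probability at least $c$. Then w.h.p.\ there is a time
\[
t\le1+\frac{2T\ln n}{\ln(M-1)}
\]
at which $W_{G(t)}$ is within $L^1$-distance $\eps$ of a graphon that is not $(T,M)$-expanding.
\end{thm}

It rests on the next lemma. The point of the lemma is that $d$ may be far smaller than the error in Theorem~\ref{thm:GHSS}.

\begin{lem}\label{lem:transfer}
For every $T$ there is $C$ such that the following holds. Let $G\subseteq G'$ be graphs on $[n]$, run both processes with the same rings, and set $d_t=e(G'(t))-e(G(t))$ and $d=d_0$. Then
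\[
\E d_T\ge\frac{n^2}2\int\big(\Phi^TW_{G'}-\Phi^TW_G\big)-\frac{Cd}n\qquad\text{and}\qquad\var d_T\le Cd .
\]
\end{lem}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Call a graph $H$ \emph{good} if every graphon within $L^1$-distance $\eps$ of $W_H$ is $(T,M)$-expanding. Let $d^*=\lfloor\eps n^2/2\rfloor$. Suppose that $H$ is good and $H'\supseteq H$ has $d\le d^*$ additional edges. Integrating the derivative of $\Phi^T$ along the segment from $W_H$ to $W_{H'}$ gives
\[
\frac{n^2}2\int(\Phi^TW_{H'}-\Phi^TW_H)\ge Md .
\]
We apply Lemma~\ref{lem:transfer} and Chebyshev's inequality. If $d>d^*$, we first replace $H'$ by an intermediate graph, which can only decrease $d_T$. For every good $H$ and every $d\ge1$ we obtain
\begin{equation}\label{eq:grow}
\Prob\big(d_T<(M-1)\min\{d,d^*\}\big)=O\big(1/\min\{d,d^*\}\big).
\end{equation}

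Next we construct the nested copies. Choose $\tau<1$ so that the expected number of rings in $[0,\tau]$ is $n^{2/3}$. Call such a ring \emph{deleting} if, when applied to the initial graph $G$, it replaces the drawn graph by a proper subgraph. The number $Z$ of deleting rings is Poisson with mean at least $cn^{2/3}$. Order these rings at random. For $i=1,\dots,N:=\lfloor n^{1/12}\rfloor$, let \emph{copy $i$} be the process that ignores the first $i\lceil n^{1/6}\rceil$ deleting rings and uses all other rings, including those after time $\tau$.

Given their number, the deleting rings that remain are independent and identically distributed. The total variation distance between $Z$ and $\max\{Z-j,0\}$ is $O(j/\sqrt{\E Z})$. Hence each copy is within total variation distance $O(n^{-1/12})$ of the true process. W.h.p.\ $Z\ge N\lceil n^{1/6}\rceil$, and no two rings in $[0,\tau]$ share a pair, because the expected number of such coincidences is $O(n^{-2/3})$. On this event the copies form an increasing chain at time $\tau$, and consecutive copies differ in at least $n^{1/6}$ edges. They remain a chain from then on.

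Let $J=\lceil2\ln n/\ln(M-1)\rceil$. Say that a process \emph{survives} if its graph is good at each time $\tau+jT$ with $0\le j<J$. Apply~\eqref{eq:grow} in these $J$ intervals. For each $i<N$, the probability that copy $i$ survives and yet its gap to copy $i+1$ at time $\tau+JT$ is less than $d^*$ is $o(1)+O(Jn^{-1/6})=o(1)$.

The gaps in a chain sum to at most $\binom n2$, so only $O(1)$ of them are at least $d^*$. The expected number of surviving copies is therefore $O(1)+o(N)$. Consequently the true process survives with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $D_t$ be the set of edges of $G'(t)$ that are not in $G(t)$. Take an ideal history and label its vertices independently and uniformly from $[n]$. The integral in the lemma is the probability of the event $\mathcal E$ that the root has different states when the leaves are read from $G$ and from $G'$.

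The event $\mathcal E$ requires some leaf to be mapped into $D_0$. A given leaf is so mapped with probability $2d/n^2$. Conditionally on this, the labelling fails to be injective with probability at most $s^2/n$, where $s$ is the number of vertices of the history. The size of the history has bounded moments, so non-injective labellings contribute $O(d/n^3)$ to $\Prob(\mathcal E)$.

Now fix the labels of the root and compare an injectively labelled ideal history with the same history in the true process. A specified ring occurs at rate $1/((k)_2n^{k-2})$ in the ideal history, and at a rate at least as large in the true one. If there are $a$ active pairs, then the total rate of rings that hit them is $a$ in the ideal history and at most $a$ in the true one. So the true history has at least the ideal probability density. Summing over all such histories and all ordered root pairs gives $2\E d_T\ge n^2\Prob(\mathcal E)-O(d/n)$, which is the first assertion.

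For the variance, let $V_t$ be the conditional expectation of $d_T$ given the rings up to time $t$. Then $V_t$ is a sum over pairs $f$. The summand for $f$ is the probability, over the history of $f$ on $[t,T]$, that $f$ gets different states from $G(t)$ and $G'(t)$. Let $B_f$ refer to this shorter history. By symmetry and double counting, every pair $e$ satisfies
\begin{equation}\label{eq:sym}
\sum_f\Prob(e\in B_f)=O(1),\qquad \sum_f\E\big(|B_f|\,\mathbf 1_{e\in B_f}\big)=O(1).
\end{equation}
In particular $\E d_t=O(d)$.

A ring affects the summand for $f$ only if it hits $B_f$. So by~\eqref{eq:sym} every jump of $V$ is $O(1)$. Rings that hit $D_t$ have total rate at most $d_t$. Any other ring leaves $D_t$ unchanged, so it affects the summand only if $B_f$ also meets $D_t$. The absolute jumps caused by these other rings, weighted by their rates, sum to at most
\[
\sum_f\E\big(|B_f|\cdot|B_f\cap D_t|\ \big|\ D_t\big)=O(d_t).
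\]
The predictable quadratic variation of the martingale $V$ thus grows at rate $O(d_t)$. Integrating over $[0,T]$ gives $\var d_T=O(d)$.
\end{proof}

\section{Attractive flip processes}\label{sec:attractive}

In this section we prove Theorem~\ref{thm:main}. Let $2\gamma$ be the least entry of the positive attractive rule $\rul$, and let $\cW_\gamma$ be the $\delta_\square$-compact set of graphons with values in $[\gamma,1-\gamma]$. Since $2\gamma\le\Psi(W)\le1-2\gamma$, the set $\cW_\gamma$ is forward invariant and every trajectory lies in it from time $1$ on.

Call a pair $e$ \emph{influential} if $\Prob(12\in\rho(F+e)\setminus\rho(F-e))>0$ for some $F$. If $e$ is influential, then $\pi_e$ is bounded below by a positive constant on $\cW_\gamma$. Otherwise $\pi_e=0$.

If no pair other than $12$ is influential, then $\Psi(W)=a+bW$ for constants $a$ and $0\le b<1$. All trajectories then converge uniformly to one linearly stable constant graphon, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:GHSS}. From now on we exclude this case.

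\subsection{Reaching a stable fixed point}
We first show that the linearized flow spreads mass everywhere.

\begin{lem}\label{lem:minor}
There is $c>0$ such that $P_{t,t+1}h\ge c\int h$ pointwise whenever $W_t\in\cW_\gamma$ and $h\ge0$.
\end{lem}
\begin{proof}
Let $W,W'\in\cW_\gamma$. If the pair $34$ is influential, then~\eqref{eq:A} gives $A_Wh\ge c_0\int h$ for some constant $c_0>0$. Otherwise $13$ and $23$ are influential, by symmetry. Then $(A_Wh)(x,y)\ge c_0\int h(x,\cdot)+c_0\int h(y,\cdot)$, whence $A_{W'}A_Wh\ge c_0^2\int h$. The Picard series for $eP_{t,t+1}h$ has non-negative terms. We keep its term of order one or two, respectively.
\end{proof}

Consequently, if $W_t\in\cW_\gamma$ and $h\ge0$, then for all $s\ge0$,
\begin{equation}\label{eq:chain}
\int P_{0,t+1+s}h\ge c\,g_s(W_{t+1})\int P_{0,t}h .
\end{equation}

The next lemma is a version, for graphons, of the dichotomy behind Hirsch's theorem~\cite{Hir}. Comparing the velocity with positive solutions of the linearized equation is a familiar idea in monotone dynamics; see~\cite{PT}. Limit points are taken with respect to $\delta_\square$.

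\begin{lem}\label{lem:bounded}
If $W\in\cW_\gamma$ and $\sup_Tg_T(W)<\infty$, then the trajectory of $W$ has a limit point in $\cS$.
\end{lem}
\begin{proof}
We begin with an observation that we use twice.
\begin{itemize}
\item[($*$)] If $W\in\cW_\gamma$ and $\sup_Tg_T(W)<\infty$, then some limit point $U$ of its trajectory satisfies $\sup_Tg_T(U)<\infty$.
\end{itemize}
Indeed, otherwise the open sets $\{g_s>2/c\}$, $s\ge0$, cover the compact set of limit points. Then for every large $t$ there is $s$ with $g_s(W_{t+1})>2/c$. By~\eqref{eq:chain} we get $g_{t+1+s}(W)\ge2g_t(W)$, and iterating this gives a contradiction.

The velocity $v_t=\Psi(W_t)-W_t$ solves the linearized equation, and $|v_t|\le1$. Let $v_t^+$ and $v_t^-$ be its positive and negative parts, and set $\chi_t=\min\{\int v_t^+,\int v_t^-\}$. With $P=P_{t,t+1}$, Lemma~\ref{lem:minor} gives
\[
P|v_t|=|v_{t+1}|+2\min\{Pv_t^+,Pv_t^-\}\ge|v_{t+1}|+2c\chi_t\ge(1+2c\chi_t)|v_{t+1}| .
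\]
We also have $P_{s,t}|v_s|\ge|v_t|$ for all $s\le t$. Suppose that $\chi_{t_j}\ge\chi>0$ at times $t_1,t_2,\dots$ with $t_{j+1}\ge t_j+1$. Then
\[
g_{t_j}(W)\ge\int P_{0,t_j}|v_0|\ge(1+2c\chi)^{j-1}\int|v_{t_j}|\ge(1+2c\chi)^{j-1}\chi ,
\]
contrary to our assumption. Hence $\chi_t\to0$.

Let $U$ be given by ($*$). After relabelling, a sequence of points of the trajectory converges to $U$ in $d_\square$. Their velocities converge to the velocity of $U$ in $d_\square$, and hence weakly in $L^2$. The integrals of the positive and negative parts are weakly lower semicontinuous. So the velocity of $U$ is either non-negative or non-positive.

The operators $P_{0,t}$ are positive, so the trajectory of $U$ is monotone in time. It therefore converges in $L^1$ to a fixed point $U_\infty$, which is again a limit point of the trajectory of $W$. Applying ($*$) to $U$ shows that $U_\infty\in\cS$.
\end{proof}

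\begin{prop}\label{prop:uniform}
For every $\eps>0$ there is $T$ such that each graphon $W$ is $(T,3)$-expanding or satisfies $\delta_\square(\Phi^tW,\cS)<\eps$ for some $t\le T$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:bounded}, each $U\in\cW_\gamma$ has a time $s$ at which $g_s(U)>2/c$ or $\delta_\square(\Phi^sU,\cS)<\eps$. Both conditions are open in $U$. By compactness, we may always take $s\le S$ for some constant $S$.

Suppose that the trajectory of $W$ stays at distance at least $\eps$ from $\cS$ up to time $T$, and let $h\ge0$. Starting from time $1$, inequality~\eqref{eq:chain} lets us double $\int P_{0,t}h$ repeatedly, each time advancing by at most $S+1$. We stop when less than $S+1$ time remains. By~\eqref{eq:decay}, the initial and final intervals together cost a factor of at most $e^{S+2}$. Thus
\[
\int P_{0,T}h\ge e^{-S-2}\,2^{\lfloor(T-1)/(S+1)\rfloor}\int h ,
\]
which is at least $3\int h$ for large $T$.
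\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:hit}]
Take $T$ from Proposition~\ref{prop:uniform} for $\eps/3$. Choose $\eps'>0$ so that trajectories starting within $L^1$-distance $\eps'$ of each other stay within cut norm distance $\eps/3$ up to time $T$.

By Theorem~\ref{thm:GHSS}, w.h.p.\ $G(1)$ has density at least $\gamma/2$. A step applied to it then draws a graph with an edge, and replaces it by the edgeless graph, with probability at least $\gamma^2$. By Theorem~\ref{thm:escape}, w.h.p.\ within time $O(\log n)$ the process comes within $L^1$-distance $\eps'$ of a graphon that is not $(T,3)$-expanding. The trajectory of that graphon comes within $\eps/3$ of $\cS$ in time at most $T$. We finish by applying Theorem~\ref{thm:GHSS} at the first such moment.
\end{proof}

\subsection{The structure of stable fixed points}
We show that the rows $u_x=W(x,\cdot)$ of a linearly stable fixed point solve an analytic equation with boundedly many stable solutions. Analyticity has been used to exclude arcs of stable states in monotone systems by Jiang and Yu~\cite{JY}, and to bound the number of steps of entropy-maximizing graphons in star models by Kenyon, Radin, Ren and Sadun~\cite{KRRS}.

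\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:steps}]
Let $W\in\cS$; note that $W\in\cW_\gamma$. Given $u:\Omega\to[0,1]$, generate a graph $F$ as follows. Join the vertices $2,\dots,k$ as in $\G(k,W)$, and join vertex $1$ to each $j\ge3$ with probability $u(x_j)$. Conditionally on $x_2=y$, define
\[
\alpha(u)(y)=\Prob\big(12\in\rho(F-12)\big),\qquad\beta(u)(y)=\Prob\big(12\notin\rho(F+12)\big),\qquad\Gamma=\frac{\alpha}{\alpha+\beta}.
\]
We have $\alpha,\beta\ge2\gamma$ and $\alpha+\beta\le1$, so $\Gamma(u)$ has values in $[2\gamma,1-2\gamma]$. The equation $\Psi(W)=W$ says that $\Gamma(u_x)=u_x$ for almost every $x$. If the pair $13$ is not influential, then $\Gamma$ does not depend on $u$, and $W$ is constant. So assume that it is influential.

All constants below depend only on the rule. The maps $\alpha$ and $\beta$ are polynomials on $L^\infty(\Omega)$. Hence $\Gamma$ is holomorphic and bounded in a complex neighbourhood, of fixed radius, of the $[0,1]$-valued functions. If $u$ has values in $[\gamma/2,1-\gamma/2]$, then
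\[
L_u:=\Gamma'(u)=\frac{\beta\alpha'-\alpha\beta'}{(\alpha+\beta)^2}
\]
is an integral operator whose kernel lies between two positive constants. In the supremum norm, this kernel is a Lipschitz function of $u$. So $r(L_u)$ is a Lipschitz function of $u$ as well. Call $u$ a \emph{stable row} of $W$ if $\Gamma(u)=u$ and $r(L_u)\le1$.

\begin{claim}\label{cl:rows}
For almost every $x$, the row $u_x$ is stable.
\end{claim}

\begin{claim}\label{cl:few}
The number of stable rows of $W$ is bounded by a constant $q$ depending only on the rule.
\end{claim}

Together these claims say that $W$ has at most $q$ distinct rows outside a null set. So $W$ is a step graphon with at most $q$ steps. It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{cl:rows}]
In~\eqref{eq:A}, keep only the pairs $e$ that contain vertex $1$. This shows that $(P_{0,t}1)(x,\cdot)\ge w_t$, where $w_0=1$ and, with $\alpha,\beta$ and their derivatives evaluated at $u=u_x$,
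\[
\dot w=\big((1-u)\alpha'-u\beta'\big)w-(\alpha+\beta)w=(\alpha+\beta)(L_uw-w).
\]
Suppose that $r=r(L_u)>1$, and let $0<\phi\le1$ be a corresponding eigenfunction. Then $e^{4\gamma(r-1)t}\phi$ is a subsolution, so $\int w_t\to\infty$. If this happened for a set of $x$ of positive measure, Fatou's lemma would give $g_t(W)\to\infty$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:few}]
The functions $\alpha(u)$ and $\beta(u)$ are obtained by applying integral operators with uniformly bounded kernels to the bounded functions $\prod_{j\in I}u(x_j)$, $I\subseteq\{3,\dots,k\}$. Such an operator is within $\eta$ in norm of an operator of rank $O(\eta^{-2})$. Hence the solutions of $\Gamma(u)=u$ can be covered by a number of $L^2$-balls of radius $\eta$ that depends only on $\eta$ and the rule. Since $\Gamma$ is Lipschitz from $L^2$ to $L^\infty$ on $[0,1]$-valued functions, the same holds for $L^\infty$-balls.

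Suppose that the claim fails. Then there are fixed points $W^{(j)}$, with maps $\Gamma_j$, and stable rows $u_j$ such that the number of stable rows within $L^\infty$-distance $o(1)$ of $u_j$ tends to infinity as $j\to\infty$. The difference $w\ne0$ of two such rows satisfies $|w|\le(1+o(1))L_{u_j}|w|$. Integrating against the left eigenfunction gives $r(L_{u_j})\ge1-o(1)$. Thus $(u_j)$ is a \emph{marginal sequence}, by which we mean that
\[
\gamma\le u_j\le1-\gamma,\qquad u_j-\Gamma_j(u_j)\text{ is a constant tending to }0,\qquad r(L_{u_j})\to1 .
\]

Let $(u_j)$ be any marginal sequence. By Lemma~\ref{lem:bordered}, the holomorphic inverse function theorem applies, with uniform constants, to the map $(u,\lambda)\mapsto(u-\Gamma_j(u)-\lambda,\int u)$. For a fixed $\varrho>0$ and all large $j$, it gives uniformly bounded holomorphic functions $u_j(z)$ and $\lambda_j(z)$ on the disc $|z|<2\varrho$ with $u_j(0)=u_j$ and
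\begin{equation}\label{eq:curve}
u_j(z)=\Gamma_j(u_j(z))+\lambda_j(z),\qquad\int u_j(z)=\int u_j+z .
\end{equation}
They are real for real $z$, and they account for all solutions of $u=\Gamma_j(u)+\lambda$ in a fixed neighbourhood of $(u_j,\lambda_j(0))$. We take $\varrho$ so small that, for $z\in[-\varrho,\varrho]$, the function $u_j(z)$ has values in $[\gamma/2,1-\gamma/2]$ and its operator satisfies the hypothesis of Lemma~\ref{lem:bordered}.

For our original sequence, the number of zeros of $\lambda_j$ in $|z|<\varrho$ tends to infinity. By the theorems of Montel and Hurwitz, $\lambda_j\to0$ locally uniformly on the disc, and hence also $\lambda_j'\to0$. Differentiating~\eqref{eq:curve} at $z=\varrho$ gives
\[
u_j'-L_{u_j(\varrho)}u_j'-\lambda_j'=0,\qquad\int u_j'=1 .
\]
So $r(L_{u_j(\varrho)})\to1$ by Lemma~\ref{lem:bordered}. Moreover, $u_j(\varrho)=\Gamma_j(u_j(\varrho))+o(1)$ has values in $[\gamma,1-\gamma]$ for large $j$. Thus $(u_j(\varrho))$ is again a marginal sequence, and its integrals are larger by $\varrho$.

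Repeat the construction at this new sequence. By local uniqueness, the new functions $\lambda_j$ agree with translates of the old ones on a fixed real interval. So they tend to $0$ there, and by Vitali's theorem they do so locally uniformly on the whole disc. We can therefore advance by $\varrho$ again. After $\lceil1/\varrho\rceil$ rounds we obtain a $[0,1]$-valued function with integral greater than $1$, a contradiction.
\end{proof}
This proves Theorem~\ref{thm:main}\ref{it:steps}.
\end{proof}

\begin{remark}\normalfont
Non-constant stable fixed points do occur. Let $k$ be large. With probability $k^{-3}$ use a uniformly random replacement graph. Otherwise update only the pair $12$, making it an edge exactly when vertex $1$ or vertex $2$ is adjacent to more than half of $\{3,\dots,k\}$. Let $U$ be $0$ on $[0,\frac34]^2$ and $1$ elsewhere, and consider the graphons within $L^\infty$-distance $\frac18$ of $U$. Their degrees stay away from $\frac12$. So for large $k$, the probability that this update produces an edge is uniformly close to $U$ and has a small Lipschitz constant. The contraction principle gives a linearly stable fixed point near $U$.
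\end{remark}

\section{Extremist flip processes}\label{sec:extremist}

The extremist rule is attractive, and it commutes with taking complements.

\subsection{Large orders}
In this subsection $k$ is large and, unless stated otherwise, implicit constants do not depend on $k$. Given a trajectory, write $p_t=\int W_t$ and $X=e(\G(k,W_t))$. By~\eqref{eq:flow},
\begin{equation}\label{eq:p}
\dot p_t=\Prob(X>m/2)+\tfrac12\Prob(X=m/2)-p_t .
\end{equation}
The following proposition says that at every late time the flow is either heading for a constant graphon or expanding rapidly.

\begin{prop}\label{prop:window}
There are absolute constants $c,D>0$ such that the following holds for all large $k$, every trajectory and every $t\ge\ln k$.
\begin{enumerate}
\item\label{it:out} If $p_t\le\frac12-D/k$, then $\dot p_t\le-p_t/6$. The same holds with $1-p_t$ in place of $p_t$.
\item\label{it:in} If $|p_t-\frac12|\le D/k$, then $A_{W_t}h\ge ck\int h$ for all $h\ge0$, and $\Prob(0<X<m/2)\ge c/k$.
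\end{enumerate}
\end{prop}
\begin{proof}
Let $\xi$ be a symmetric $[0,1]$-valued function of the types. Bessel's inequality, applied to $\lfloor k/2\rfloor$ disjoint pairs, gives $\var\E(\xi\mid x_1,x_2)=O(1/k)$. For any graphon $W$, with $X=e(\G(k,W))$, we have
\[
\Psi(W)=\Prob(X>m/2\mid x_1,x_2)+R,\qquad0\le R\le\Prob(X=m/2\mid x_1,x_2).
\]
The variance bound and Theorem~\ref{thm:KS} give $\|R\|_2=O(k^{-1/2})$. Hence $\|\Psi(W)-\int\Psi(W)\|_2=O(k^{-1/2})$. Since $W_t=e^{-t}W_0+\int_0^te^{s-t}\Psi(W_s)\D s$, it follows that
\begin{equation}\label{eq:flat}
\|W_t-p_t\|_2^2=O(1/k)\qquad\text{for }t\ge\ln k .
\end{equation}
Each pair in $[k]$ meets fewer than $2k$ pairs. So the sum of $W_t(x_e)$ over any set of pairs $e$ has variance $O(k^2)$. In particular, $\var X=O(k^2)$.

To prove~\ref{it:out}, choose $D$ so large that Chebyshev's inequality gives $\Prob(X\ge m/2)\le\frac14$. By~\eqref{eq:p}, this settles the case $p_t\ge0.3$. For $p_t\le0.3$ we use a matching decomposition, as in~\cite[Section~7.2]{AHHS}. Split $K_k$ into at most $k$ matchings of size $\lfloor k/2\rfloor$. Within a matching, edges appear independently with probability $p_t$. If $X\ge m/2$, then at least half of some matching appears. By Chernoff's bound,
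\[
\Prob(X\ge m/2)\le k\big(4p_t(1-p_t)\big)^{(k-1)/4}\le p_t^2
\]
for large $k$, and again $\dot p_t\le-p_t/6$.

To prove~\ref{it:in}, fix arbitrary types $x_1,\dots,x_4$, and let $Y$ be the number of edges other than $12$ and $34$. Given all types, $Y$ is a sum of independent Bernoulli variables; call its mean $\mu$ and its variance $\sigma^2\le m/4$. At most $4k$ pairs meet $\{1,2,3,4\}$. By~\eqref{eq:flat}, the sum of $W_t(x_e)$ over the other pairs has mean $m/2+O(k)$ and variance $O(k^2)$, and the sum of $(W_t(x_e)-\frac12)^2$ over them has mean $O(k)$. So with probability at least $\frac12$ over $x_5,\dots,x_k$, we have $|\mu-m/2|=O(k)$ and $\sigma^2\ge m/8$. Theorem~\ref{thm:local} now gives an absolute constant $c'>0$ with
\begin{equation}\label{eq:localY}
\Prob(Y=j\mid x_1,\dots,x_4)\ge c'/k\qquad\text{for all integers $j$ with }|j-m/2|\le3 .
\end{equation}
Taking $j=\lceil m/2\rceil-3$ gives the bound on $\Prob(0<X<m/2)$.

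The pair $34$ is pivotal for the new state of $12$ if $12$ is a non-edge and $Y=\lfloor m/2\rfloor$, and also if $12$ is an edge and $Y=\lceil m/2\rceil-2$. By~\eqref{eq:localY}, $\E(\pi_{34}\mid x_1,\dots,x_4)\ge c'/k$ for all $x_1,\dots,x_4$. Summing in~\eqref{eq:A} over the pairs disjoint from $12$ gives $A_{W_t}h\ge\binom{k-2}2\frac{c'}k\int h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremist}\ref{it:large}]
Fix a large $k$ and let $T=2\ln k$. Call a graphon \emph{decided} if its trajectory satisfies $|p_t-\frac12|>D/k$ for some $t\in[\ln k,T]$. For an undecided graphon, \eqref{eq:decay} and Proposition~\ref{prop:window}\ref{it:in} give $\int P_{0,T}h\ge k^{ck-2}\int h$ for all $h\ge0$. So it is $(T,M)$-expanding with $M=1+k^{ck/2}$.

By Proposition~\ref{prop:window}\ref{it:out}, a decided graphon has $\min\{p_t,1-p_t\}<0.1$ at time $t=T+12$. Choose $\eps>0$ so that every graphon within $L^1$-distance $\eps$ of a decided one has $\min\{p_t,1-p_t\}<0.2$ at that time. From then on, this minimum decays at least as fast as $e^{-t/6}$.

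If $W_G$ is undecided, then by Proposition~\ref{prop:window}\ref{it:in}, Theorem~\ref{thm:GHSS} and the counting lemma, w.h.p.\ the graph $G(\ln k)$ satisfies the hypothesis of Theorem~\ref{thm:escape} with the constant $c/(2k)$. So in all cases, w.h.p.\ the process comes within $L^1$-distance $\eps$ of a decided graphon by time
\[
1+\ln k+\frac{8\ln n}{ck}.
\]
Let $\eta'>0$ be arbitrary. By Theorem~\ref{thm:GHSS}, after a further bounded time w.h.p.\ the density is at most $\eta'$ or at least $1-\eta'$. By symmetry, assume the former.

A graph on $[k]$ with at least $m/2$ edges has two disjoint edges. So if the current graph has density $p$, the drawn graph has at least $m/2$ edges with probability $O_k(p^2)$. Hence there is $\eta=\eta(k)>0$ such that $e(G(t))$ has drift at most $-(1-1/k)e(G(t))$ as long as the density is at most $\eta$. Restart the clock, and stop the process if the density exceeds $\eta$. Then $e^{(1-1/k)t}e(G(t))$ is a supermartingale. The process is stopped with probability at most $\eta'/\eta$. The probability that it is not stopped and still has an edge at time $(2+3/k)\ln n$ is at most $n^{2-(1-1/k)(2+3/k)}=o(1)$. Since $\eta'$ was arbitrary, w.h.p.\ the total time is at most $(2+O(1/k))\ln n$. This is the upper bound.

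For the lower bound, fix $\zeta>0$. A given pair is not hit before time $(2-\zeta)\ln n$ with probability $n^{-2+\zeta}$. Two given pairs are hit at total rate $2-O_k(1/n)$, so the second moment method applies. It shows that w.h.p.\ some edge and some non-edge of $G$ have not been hit by this time. The graph is then neither edgeless nor complete, and by the upper bound w.h.p.\ it changes later.
\end{proof}

\begin{qu}
Does the extremist flip process stabilize in $O(n^2\log n)$ steps for every $k\ge5$?
\end{qu}

\subsection{Orders three and four}
For $k\in\{3,4\}$, a $k$-set containing a universal vertex spans at least $m/2$ edges. Universal vertices therefore stay universal, and likewise isolated vertices stay isolated. This causes the slow stabilization. Call a graph \emph{frozen} if no step changes it. For $k=4$ the star and its complement are frozen, a small exception to the description in~\cite[Section~7.4]{AHHS}.

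\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:extremist}\ref{it:small}]
We show that from any graph $G$ that is not frozen, some sequence of at most $n+1$ steps increases the number of vertices that are universal or isolated. The process follows a prescribed sequence with probability at least $n^{-k(n+1)}$, and at most $n$ increases are possible. Thus $\E\kappa(G)\le n^{k(n+1)+3}$, and Markov's inequality gives the bound.

Suppose first that $G$ is connected and contains $K_{k-1}$. As $G$ is not complete, some non-universal vertex $v$ lies in a copy of $K_{k-1}$. Let $U$ be the union of all copies of $K_{k-1}$ that contain $v$. If $U$ is not the whole vertex set, there is an edge $ab$ with $a\in U$ and $b\notin U$. A copy of $K_{k-1}$ through $v$ and $a$ spans more than $m/2$ edges together with $b$. Sampling this $k$-set adds $b$ to $U$ and deletes no edge. After at most $n$ such steps, $v$ is universal.

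By symmetry, we are also done if the complement of $G$ is connected and contains $K_{k-1}$. One of $G$ and its complement is connected, say $G$. So the only remaining case is that $k=4$ and $G$ is triangle-free. For $n\ge6$ the complement then contains a triangle, so we may assume that the complement is disconnected. This forces $G$ to be complete bipartite. It is not a star, so it contains a $4$-cycle. One step turns this cycle into $K_4$, and we are back in the first case.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:extremist}\ref{it:small}]
Let $G$ consist of $k-2$ universal vertices, called \emph{hubs}, and an independent set. Sampling the hubs together with a non-edge adds that edge. So the process can stabilize only at the complete graph. Let $H$ be the current graph on the non-hubs. Fix a small $\eps>0$, and stop the process as soon as $e(H)\ge n^{3/2}$ or $\Delta(H)\ge\eps n$. It suffices to show that w.h.p.\ it does not stop within $n^{cn}$ steps. The estimates below concern a single step before stopping.

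Suppose that $e(H)\ge n^{3/2}/2$. With probability at least $e(H)/n^2$, the sampled set has no hub and spans exactly one edge, which is then deleted. To add edges, the set must contain a hub or span two edges of $H$. This has probability
\[
O\big(1/n+e(H)\Delta(H)/n^3\big)=O\big(\eps\,e(H)/n^2\big).
\]
A step adds at most six edges. So for small $\eps$, the quantity $2^{e(H)}$ is a supermartingale in this range. An excursion above $n^{3/2}/2$ therefore reaches $n^{3/2}$ with probability $2^{-\Omega(n^{3/2})}$.

Now suppose that $\deg_H(v)\ge\eps n/2$. With probability at least $\eps/(2n)$, the sampled set has no hub and spans exactly one edge, which is incident to $v$. The degree of $v$ then drops. For the degree to increase, the set must contain $v$, and also a hub or an edge of $H$ that avoids $v$. This has probability $O(n^{-2}+e(H)/n^3)=O(n^{-3/2})$. The increase is at most three, so $n^{\deg_H(v)/7}$ is a supermartingale in this range. An excursion above $\eps n/2$ therefore reaches $\eps n$ with probability at most $n^{-\eps n/15}$.

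A union bound over the vertices and over the starting times of the excursions proves the assertion with $c=\eps/20$.
\end{proof}

\section{Removal flip processes}\label{sec:removal}

By an \emph{embedding} we mean an injective homomorphism of $F^\circ$ into the current graph. One step samples a given embedding, and deletes its edges, with probability $(1+o(1))n^{-v}$. No step creates an embedding, and the process stabilizes when none is left.

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
An embedding is certainly gone once its tuple has been sampled. There are at most $n^v$ embeddings, so w.h.p.\ all are gone after $(v+1)n^v\ln n$ steps.

If $F^\circ$ is connected, start with $\lfloor n/v\rfloor$ vertex-disjoint copies of it. Each step removes at most one of them, and removes a given one with probability at most $(1+o(1))v!\,n^{-v}$. After $n^v\ln n/(2\cdot v!)$ steps the expected number of remaining copies is at least $n^{1/2-o(1)}$. Their indicators are negatively correlated, so w.h.p.\ some copy remains. This proves~(i).

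Now let $F^\circ$ be the vertex-disjoint union of two graphs $F_1$ and $F_2$, each with an edge. Let $\nu$ be the largest number of edge-disjoint copies of $F^\circ$ in the current graph. Every step that removes a copy decreases $\nu$.

Fix $\nu$ edge-disjoint copies and colour the vertices red or blue at random. For some colouring, at least $2^{-v}\nu$ of these copies have their $F_1$-part red and their $F_2$-part blue. Combining the $F_1$-part of any such copy with the $F_2$-part of any such copy gives at least $4^{-v}\nu^2$ distinct embeddings. The expected wait for the next removal is thus at most $4^vn^v/\nu^2$ steps. Hence
\[
\E\kappa(G)\le4^vn^v\sum_{j\ge1}j^{-2}=O(n^v)
\]
for every $G$, and~\eqref{eq:bound} holds whenever $b(n)/n^v\to\infty$.

Conversely, if $G$ is a single copy of $F^\circ$ together with isolated vertices, then $\kappa(G)$ is geometric with mean $\Theta(n^v)$. So~\eqref{eq:bound} fails if $b(n)/n^v$ is bounded along a subsequence. This proves~(ii).
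\end{proof}

\end{document}
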